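\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\P{\mathcal{P}}
\def\W{\mathcal{W}}
\def\bt{\mathbf{t}}
\def\eps{\varepsilon}
\def\dH{\dim_{\rm H}}
\def\dP{\dim_{\rm P}}

\title[Weighted Birkhoff averages on sponges]{Spectra of weighted Birkhoff averages on non-conformal sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Hausdorff and packing spectra of Birkhoff averages, weighted or not, for all continuous potentials on Bara\'nski and Lalley--Gatzouras sponges of any dimension, and on their $C^1$ analogues. Both spectra come from one variational principle over increasing paths of invariant measures. For nonincreasing nonsummable weights $s_n$ with partial sums $S_n$, the Hausdorff spectrum equals the unweighted one on all sponges if and only if $\liminf S_n/(ns_n)<\infty$. On a non-degenerate Lalley--Gatzouras sponge, logarithmic and ordinary averages have the same Hausdorff spectra if and only if the contraction ratio in each coordinate is constant. Finally, every sponge has an invariant measure whose logarithmically generic points have full Hausdorff dimension. The same statement for ordinary averages is false.
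\end{abstract}

\section{Introduction}

Let $\Sigma\subseteq\A^\N$ be an aperiodic irreducible subshift of finite type with left shift $\sigma$, and let $\phi$ be a continuous potential on $\Sigma$. We let $\phi$ take values in a real Hilbert space, so that countably many averages can be prescribed at once. By \emph{weights} we mean a nonincreasing sequence $s=\{s_n\}_{n\ge0}$ of positive numbers with $S_n=\sum_{k<n}s_k\to\infty$. We study the level sets
$$
E^s_\phi(\alpha)=\Big\{x\in\Sigma:\lim_{n\to\infty}\frac1{S_n}\sum_{k=0}^{n-1}s_k\phi(\sigma^kx)=\alpha\Big\}.
$$
We write $E_\phi(\alpha)$ when $s_n=1$ and $E^{\log}_\phi(\alpha)$ when $s_n=1/(n+1)$. These sets are nonempty exactly when $\alpha$ belongs to $L(\phi)$, the set of integrals of $\phi$ against invariant probability measures.

On conformal repellers the unweighted problem is well understood. The Hausdorff and packing dimensions of $E_\phi(\alpha)$ agree, and they equal the largest ratio of entropy to Lyapunov exponent among invariant measures with integral $\alpha$; see \cite{FLW} and the account in \cite{R2}. B\'ar\'any, Rams and Shi \cite{BRS} studied general weights on the symbolic space, in terms of the \emph{asymptotic ratio}
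$$
R_n=\frac{S_n}{ns_n}.
$$
They proved that the Hausdorff spectrum does not depend on the weights. They also proved that the level sets are the unweighted ones if $R_n$ is bounded, and that every nonempty level set has full packing dimension otherwise.

Much less is known without conformality, even for $s_n=1$. For Bedford--McMullen sponges, the Hausdorff spectrum is due to Barral and Mensi \cite{BM} and Barral and Feng \cite{BF}, and the packing spectrum to Reeve \cite{R2}. Reeve \cite{R1} also found the Hausdorff spectrum of planar Lalley--Gatzouras carpets. For typical or strongly irreducible self-affine systems, see \cite{JS,BJKR,BMo}. In these works the Hausdorff spectrum is a supremum over invariant measures. No such formula can hold in general: Das and Simmons \cite{DS} found a sponge in $\R^3$ whose Hausdorff dimension exceeds the supremum of the dimensions of its invariant measures. For the sponge as a whole, dimension formulas are given in \cite{DS,K,BB}.

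In this paper we compute both spectra, for all weights, on sponges of any dimension. As far as we know, even for $s_n=1$ the Hausdorff spectrum is new for $d\ge3$ with variable contraction ratios, and the packing spectrum is new for Lalley--Gatzouras carpets. Our maps act coordinatewise and satisfy a separation condition. We make no claim about general non-conformal repellers.

\subsection{Sponges and profiles}

For $a\in\A$ and $1\le j\le d$, let $f_{j,a}\colon[0,1]\to[0,1]$ be a $C^1$ map with $0<|f_{j,a}'|<1$. For a word $w=w_0\cdots w_{n-1}$ put $f_{j,w}=f_{j,w_0}\circ\dots\circ f_{j,w_{n-1}}$ and $J_j(w)=f_{j,w}([0,1])$. Let $x|_n$ be the first $n$ letters of $x$. Define $\Pi=(\Pi_1,\dots,\Pi_d)$ and $\psi_j$ on $\Sigma$ by
$$
\{\Pi_jx\}=\bigcap_nJ_j(x|_n),\qquad \psi_j(x)=-\log|f'_{j,x_0}(\Pi_j\sigma x)|.
$$
Write $[j]=\{1,\dots,j\}$. For $I\subseteq[d]$ put $p_Ia=(f_{j,a})_{j\in I}$, and apply $p_I$ to sequences letter by letter. Call $I$ \emph{separated} if the boxes $\prod_{j\in I}J_j(a)$ and $\prod_{j\in I}J_j(b)$ have disjoint interiors whenever $p_Ia\ne p_Ib$.

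We call $\Lambda=\Pi(\Sigma)$ a \emph{sponge} if $\{j:|J_j(w)|>u\}$ is separated for every $u>0$ and every admissible word $w$, including the empty one. This is modelled on the good sponges of \cite{DS}. It covers the following two classes.
\begin{itemize}
\item Systems in which every $I$ is separated. These include Bara\'nski sponges and products of $C^1$ expanding Markov interval maps.
\item \emph{Lalley--Gatzouras sponges}. Here $\Sigma=\A^\N$, the maps are affine, $\psi_1<\dots<\psi_d$, and every $[j]$ is separated.
\end{itemize}
Throughout, $\Lambda$ is a sponge. For $E\subseteq\Sigma$, the symbols $\dH E$ and $\dP E$ denote the Hausdorff and packing dimensions of $\Pi(E)$.

On a sponge, one spatial scale corresponds to $d$ different times. We must therefore record how the statistics of an orbit vary with time. A \emph{profile} is a family $M=(M_t)_{t\ge0}$ of Borel measures on $\Sigma$ with $M_t(\Sigma)=t$, whose \emph{increments} $M_{u,t}=M_t-M_u$, $u\le t$, are nonnegative. Let $\P$ be the space of profiles, with weak convergence at each $t$. Let $\P_\sigma$ be the subspace where every $M_t$ is $\sigma$-invariant. Both spaces carry the scaling flow
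$$
(\theta_\lambda M)_t=\lambda^{-1}M_{\lambda t},\qquad\lambda>0.
$$
A point $x$ has the profile $M^x_t=\int_0^t\delta_{\sigma^{\lfloor u\rfloor}x}\,du$. Let $\Omega(x)\subseteq\P_\sigma$ be the set of limit points of $\theta_\lambda M^x$ as $\lambda\to\infty$.

We write $\mu(g)=\int g\,d\mu$, and $M\sim N$ if $M_t(g)-N_t(g)=o(t)$ for all $g\in C(\Sigma)$. A set $E\subseteq\Sigma$ is \emph{saturated} if $x\in E$ and $M^y\sim M^x$ imply $y\in E$.

Let $h_I(\mu)$ be the entropy of the factor $(p_I)_*\mu$, extended homogeneously to finite invariant measures. Given $\bt=(t_1,\dots,t_d)\in[0,\infty)^d$, let $0=\tau_0<\tau_1<\cdots$ be the distinct values among $0,t_1,\dots,t_d$. For $M\in\P_\sigma$ put
\begin{equation}\label{eq:H}
H(M;\bt)=\sum_{k\ge1}h_{I_k}(M_{\tau_{k-1},\tau_k}),\qquad I_k=\{j:t_j\ge\tau_k\}.
\end{equation}
For $B>0$ define $\bt(M,B)$ by the equations $M_{t_j}(\psi_j)=B$, and set
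$$
H(M,B)=H(M;\bt(M,B)),\qquad\Delta(M)=H(M,1).
$$
Then $\Delta(\theta_BM)=H(M,B)/B$. We write $\underline\Delta(M)$ and $\overline\Delta(M)$ for the lower and upper limits of this quantity as $B\to\infty$, and $\delta(M)$ for its infimum over $B>0$. For a stationary profile $(t\mu)_t$, all of these equal the Ledrappier--Young expression for the dimension of $\mu$. For paths of Bernoulli measures, $H(M,B)/B$ is the quantity introduced in \cite[Theorem 2.15]{DS}.

Finally, put $s(t)=s_{\lfloor t\rfloor}$, $S(T)=\int_0^Ts(t)\,dt$ and
$$
A^s_T(M)=\frac1{S(T)}\int_0^Ts(t)\,dM_t.
$$

\subsection{Main results}

Our first theorem gives both dimensions of every saturated set.

\begin{thm}\label{thm:vp}
For every nonempty saturated set $E\subseteq\Sigma$,
$$
\dH E=\sup_{x\in E}\ \inf_{N\in\Omega(x)}\Delta(N),\qquad
\dP E=\sup_{x\in E}\ \sup_{N\in\Omega(x)}\Delta(N).
$$
Moreover, for all weights $s$ and all $\alpha\in L(\phi)$,
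\begin{equation}\label{eq:vp}
\dH E^s_\phi(\alpha)=\sup_M\underline\Delta(M),\qquad
\dP E^s_\phi(\alpha)=\sup_M\overline\Delta(M),
\end{equation}
where $M$ runs over the profiles in $\P_\sigma$ with $A^s_T(M)(\phi)\to\alpha$.
\end{thm}

This is a non-conformal counterpart of the theorems of Bowen \cite{Bo} and of Pfister and Sullivan \cite{PS} on the entropy of saturated sets. Profiles play a role similar to that of templates in \cite{DFSU}.

Adapting a term of \cite{DS}, we call $N\in\P_\sigma$ a \emph{cycle} if $\theta_\varrho N=N$ for some \emph{period} $\varrho>1$. Its \emph{mean} is the invariant probability measure
$$
\overline N=\frac1{\log\varrho}\int_1^\varrho\frac{dN_t}t.
$$
Let $\P_\phi(\alpha)$ be the set of $N\in\P_\sigma$ with $N_t(\phi)=\alpha t$ for all $t$. Ordinary averages constrain a cycle at every instant, while logarithmic averages constrain only its mean.

\begin{thm}\label{thm:spectra}
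For every $\alpha\in L(\phi)$,
\begin{align}
\dP E_\phi(\alpha)&=\max\{\Delta(N):N\in\P_\phi(\alpha)\},\label{eq:P}\\
\dH E_\phi(\alpha)&=\sup\{\delta(N):N\in\P_\phi(\alpha)\text{ is a cycle}\},\label{eq:Hs}\\
\dH E^{\log}_\phi(\alpha)&=\lim_{\eps\to0}\sup\{\delta(N):N\text{ is a cycle},\ |\overline N(\phi)-\alpha|<\eps\}.\label{eq:log}
\end{align}
\end{thm}

The dependence on the weights is governed by two different conditions. The packing spectrum responds to $\limsup R_n$, as in \cite{BRS}. The Hausdorff spectrum responds to $\liminf R_n$.

\begin{thm}\label{thm:weights}
Let $s$ be weights and let $\alpha\in L(\phi)$.
\begin{enumerate}[{\bf(i)}]
\item If $\limsup R_n<\infty$, then $E^s_\phi(\alpha)=E_\phi(\alpha)$. Otherwise $\dP E^s_\phi(\alpha)=\dP\Lambda$.
\item If $\liminf R_n<\infty$, then $\dH E^s_\phi(\alpha)=\dH E_\phi(\alpha)$.
\item If $R_n\to\infty$, then $\dH E^s_\phi(\alpha)\ge\dH E^{\log}_\phi(\alpha)$.
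\end{enumerate}
\end{thm}

The first sentence of (i) is \cite[Theorem 1.1(i)]{BRS}. The inequality in (iii) can be strict, even when $s_n\asymp1/n$; see Example~\ref{ex:BM}.

Gatzouras and Peres \cite{GP} conjectured that every expanding repeller has an ergodic measure of full dimension, and this was disproved in \cite{DS}. On sponges, a version of the conjecture survives if one averages logarithmically and gives up ergodicity.

\begin{cor}\label{cor:full}
There is an invariant probability measure $\mu$ on $\Sigma$ such that, for all weights with $R_n\to\infty$ and in particular for $s_n=1/(n+1)$,
$$
\dH\Big\{x:\frac1{S_n}\sum_{k=0}^{n-1}s_k\delta_{\sigma^kx}\to\mu\Big\}=\dH\Lambda.
$$
\end{cor}

For ordinary averages this fails on the Das--Simmons sponge. Indeed, by Theorem~\ref{thm:vp}, the set of all points whose ordinary empirical measures converge has dimension $\sup_\mu\Delta((t\mu)_t)$. Replacing $\mu$ by the Bernoulli measure with the same letter frequencies preserves the exponents and does not decrease any $h_I$. So the supremum is that of the dimensions of Bernoulli measures, which is less than $\dH\Lambda$ by \cite[Theorems 2.8 and 2.15]{DS}.

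Our last result says when the two Hausdorff spectra in Theorem~\ref{thm:spectra} differ. A Lalley--Gatzouras sponge is \emph{non-degenerate} if for every $j$ there are letters $a,a'$ with $p_{[j-1]}a=p_{[j-1]}a'$ and $p_{[j]}a\ne p_{[j]}a'$.

\begin{thm}\label{thm:rigid}
Let $\Lambda$ be a non-degenerate Lalley--Gatzouras sponge with $d\ge2$.
\begin{enumerate}[{\bf(i)}]
\item If every $\psi_j$ is constant, then $\dH E^{\log}_\phi(\alpha)=\dH E_\phi(\alpha)$ for all $\phi$ and $\alpha\in L(\phi)$.
\item Otherwise there are a Lipschitz $\phi\colon\Sigma\to\R$ and $\alpha\in L(\phi)$ with
$$\dH E^{\log}_\phi(\alpha)>\dP E_\phi(\alpha)\ge\dH E_\phi(\alpha).$$
\end{enumerate}
\end{thm}

Combined with Theorem~\ref{thm:weights}, this shows that \emph{given weights leave the Hausdorff spectrum unchanged on all sponges if and only if $\liminf R_n<\infty$}. The independence of the weights found in \cite{BRS} thus fails already in the plane. Example~\ref{ex:LG} is an explicit instance.

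\section{Properties of profiles and weighted averages}

Fix a sequence $(g_i)_{i\ge1}$ dense in the unit ball of $C(\Sigma)$, and put
$$
\|\mu\|_*=\sum_i2^{-i}|\mu(g_i)|,\qquad D(M,N)=\sup_{t>0}\frac{\|M_t-N_t\|_*}{1+t^2}.
$$
The functions $t\mapsto M_t(g_i)$ are $1$-Lipschitz. Hence $D$ metrizes $\P$, the spaces $\P$ and $\P_\sigma$ are compact, and the scaling flow is jointly continuous. A change of variable gives
\begin{equation}\label{eq:lip}
D(\theta_\lambda M,\theta_\lambda N)\le\max\{\lambda,\lambda^{-1}\}\,D(M,N).
\end{equation}
Also, $M\sim N$ if and only if $D(\theta_{e^k}M,\theta_{e^k}N)\to0$ as $k\to\infty$. The set $\Omega(x)$ is nonempty, compact and invariant under every $\theta_\lambda$.

Given $P_0,P_1,\ldots\in\P_\sigma$, we define their \emph{gluing} $M\in\P_\sigma$ as follows. It agrees with $P_0$ on $[0,1]$, and for each $k\ge0$ the profile $\theta_{e^k}M$ has the same increments as $P_k$ on $[1,e]$.

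\begin{lem}\label{lem:glue}
If $D(\theta_eP_k,P_{k+1})\to0$, then the gluing satisfies $D(\theta_{e^k}M,P_k)\to0$.
\end{lem}

\begin{proof}
Fix an integer $i$. On $[e^i,e^{i+1}]$ the profile $\theta_{e^k}M$ has the increments of $\theta_{e^{-i}}P_{k+i}$. By \eqref{eq:lip}, $D(\theta_{e^{-i}}P_{k+i},P_k)\to0$. So on each compact subinterval of $(0,\infty)$, the increments of $\theta_{e^k}M$ and $P_k$ are asymptotically equal. Both have mass $\eps$ at time $\eps$, and the claim follows.
\end{proof}

The next lemma collects what we need about weights. It is based on \cite[Section 2]{BRS}, except for the last assertion of (b).

\begin{lem}\label{lem:w}
Let $s$ be weights.
\begin{enumerate}[{\bf(a)}]
\item If $M\sim N$, then $A_T^s(M)-A_T^s(N)\to0$ weakly. The set $E^s_\phi(\alpha)$ is saturated, contains $E_\phi(\alpha)$, and is empty if $\alpha\notin L(\phi)$.
\item Let $x\in E^s_\phi(\alpha)$. If $\limsup R_n<\infty$, then $x\in E_\phi(\alpha)$. If $\liminf R_n<\infty$, then $\Omega(x)$ meets $\P_\phi(\alpha)$.
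\item If $\limsup R_n=\infty$, there are $\lambda_k,r_k\to\infty$ such that the intervals $[\lambda_k/r_k,\lambda_kr_k]$ are disjoint and their union $Z$ satisfies $\int_{Z\cap[0,T]}s(t)\,dt=o(S(T))$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have
$$
\int_0^Ts(t)\,dM_t=s(T)M_T+\sum_{1\le n\le T}(s_{n-1}-s_n)M_n.
$$
So $A^s_T(M)$ is a convex combination of $M_T/T$ and the measures $M_n/n$, in which the coefficient of each fixed $n$ tends to zero. All the claims follow. For the last one, note that limit points of $A^s_T(M^x)$ are therefore invariant.

(b) Let $G_m=\sum_{k<m}s_k(\phi(\sigma^kx)-\alpha)$, so that $\max_{k\le n}|G_k|=o(S_n)$. For $m\le n$, summation by parts gives
$$
|M^x_m(\phi)-m\alpha|=\Big|\frac{G_m}{s_{m-1}}-\sum_{k=1}^{m-1}G_k\Big(\frac1{s_k}-\frac1{s_{k-1}}\Big)\Big|\le\frac2{s_n}\max_{k\le n}|G_k|=o(nR_n).
$$
This proves the first claim. For the second, let $N$ be a limit point of $\theta_nM^x$ along a subsequence on which $R_n$ is bounded. Then $N_t(\phi)=\alpha t$ for $t\le1$. Any limit point of $\theta_\lambda N$ as $\lambda\to0$ lies in $\Omega(x)\cap\P_\phi(\alpha)$.

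(c) Choose $n_k$ with $R_{n_k}\to\infty$, and put $r_k=R_{n_k}^{1/4}$ and $\lambda_k=n_kr_k$. The integral of $s$ over the $k$-th interval is at most $n_kr_k^2s_{n_k}=S_{n_k}/r_k^2$. Now pass to a subsequence with $S(\lambda_{k-1}r_{k-1})<S_{n_k}/k$.
\end{proof}

\section{Variational principle}

Fix $C>1$ with $C^{-1}\le\psi_j\le C$ for all $j$, and put $c=\log\#\A$.

\subsection{Approximate cubes}

The mean value theorem and the uniform continuity of $\log|f'_{j,a}|$ give, uniformly in $x$,
\begin{equation}\label{eq:dist}
-\log|J_j(x|_n)|=M^x_n(\psi_j)+o(n).
\end{equation}
For $B>0$ let $n_j(x,B)$ be the least $n$ with $|J_j(x|_n)|\le e^{-B}$. The \emph{cube of level $B$} containing $x$ is
$$
Q(x,B)=\{y\in\Sigma:f_{j,y_n}=f_{j,x_n}\text{ for all $j$ and all }n<n_j(x,B)\}.
$$
The cubes of level $B$ partition $\Sigma$, and these partitions become finer as $B$ grows. The image $\Pi(Q(x,B))$ lies in the box $\prod_jJ_j(x|_{n_j(x,B)})$. By \eqref{eq:dist}, the sides of this box have lengths between $e^{-B-o(B)}$ and $e^{-B}$.

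\begin{lem}\label{lem:geom}
Let $E\subseteq\Sigma$ be a Borel set and let $\nu$ be a probability measure with $\nu(E)=1$. If $\liminf_B-B^{-1}\log\nu(Q(x,B))\ge t$ almost everywhere, then $\dH E\ge t$. If the same holds for the upper limit, then $\dP E\ge t$.
\end{lem}

\begin{proof}
We first check that distinct cubes of level $B$ have boxes with disjoint interiors. Let $y\notin Q(x,B)$, and let $n$ be minimal such that $f_{j,x_n}\ne f_{j,y_n}$ for some $j$ with $n<n_j(x,B)$. The set
$$I=\{j:n<n_j(x,B)\}=\{j:|J_j(x|_n)|>e^{-B}\}$$
is separated, and $p_Ix_n\ne p_Iy_n$. For $j\in I$ we have $f_{j,x|_n}=f_{j,y|_n}$, so also $n<n_j(y,B)$. The projections of the two boxes to the coordinates in $I$ therefore lie in the images of $\prod_{j\in I}J_j(x_n)$ and $\prod_{j\in I}J_j(y_n)$ under the same embedding. Hence their interiors are disjoint.

Comparing volumes, a set of diameter at most $e^{-B}$ meets at most $e^{o(B)}$ boxes of level $B$. The first claim now follows from the mass distribution principle.

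Suppose that $\dP E<t'<t''<t$. Then some Borel set $E'\subseteq E$ with $\nu(E')>0$ has an image of upper box dimension less than $t'$. So $E'$ meets at most $e^{t'B}$ cubes of level $B$ when $B$ is large, and
$$\nu\{x\in E':\nu(Q(x,B))\le e^{-t''B}\}\le e^{-(t''-t')B}.$$
By the Borel--Cantelli lemma along integers $B$, the upper limit is at most $t''$ almost everywhere on $E'$. This proves the second claim.
\end{proof}

\subsection{Entropy of profiles}

On finite invariant measures, $h_I$ is additive and upper semicontinuous, and $0\le h_I(\mu)\le c\,\mu(\Sigma)$; see \cite[Chapter 8]{W}. So $H(M;\bt)$ is affine and upper semicontinuous in $M$, and $c$-Lipschitz in each $t_j$. The times $t_j(M,B)$ lie in $[B/C,CB]$ and depend continuously on $M$. It follows that \emph{$\Delta$ is upper semicontinuous on $\P_\sigma$}.

We call the functions $t\mapsto M_t(\psi_j)$ and $t\mapsto h_I(M_t)$ the \emph{characteristics} of $M\in\P_\sigma$. They vanish at $0$, are uniformly Lipschitz, and depend affinely on $M$.

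\begin{lem}\label{lem:stab}
If the corresponding characteristics of $M,N\in\P_\sigma$ differ by at most $\eps B$ on $[0,CB]$, then $|H(M,B)-H(N,B)|=O(\eps B)$. In particular, if $r_k\to\infty$ and $\theta_{\lambda_k}M$ has the increments of $N$ on $[1/r_k,r_k]$, then $\Delta(\theta_{\lambda_k}M)\to\Delta(N)$.
\end{lem}

\begin{proof}
We have $|t_j(M,B)-t_j(N,B)|\le C\eps B$. For fixed $\bt$, the number $H(M;\bt)$ is a signed sum of at most $2d$ values of characteristics.
\end{proof}

The following covering estimate is a version of Bowen's counting argument \cite{Bo}.

\begin{lem}\label{lem:count}
Let $N\in\P_\sigma$ and $t>\Delta(N)$. Then $N$ has an open neighbourhood $U$ in $\P$ such that, for all large $B$, the set $\{x:\theta_BM^x\in U\}$ meets at most $e^{tB}$ cubes of level $B$.
\end{lem}

\begin{proof}
Fix $\eps>0$. Let $\mu$ be an invariant probability measure and let $I\subseteq[d]$. Choose $l$ and a strictly positive probability vector $q$ on $p_I(\A)^l$ such that $g(x)=-l^{-1}\log q(p_Ix|_l)$ satisfies $\mu(g)<h_I(\mu)+\eps$. Suppose that
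\begin{equation}\label{eq:typ}
M^x_n(g)\le n(h_I(\mu)+\eps).
\end{equation}
Then for some $0\le i<l$, the product of $q(p_I(\sigma^mx)|_l)$ over $0\le m<n$ with $m\equiv i\pmod l$ is at least $e^{-n(h_I(\mu)+\eps)}$. For fixed $i$, these products sum to at most one over all sequences of blocks. Hence the points satisfying \eqref{eq:typ} produce at most $le^{cl}e^{n(h_I(\mu)+\eps)}$ words $p_Ix|_n$.

Now take $\tau_k$ and $I_k$ as in \eqref{eq:H} for $\bt=\bt(N,1)$, and let $\mu_k$ be the normalization of $N_{\tau_{k-1},\tau_k}$. Let $U$ be small, $B$ large and $\theta_BM^x\in U$. Then the part of the orbit of $x$ between the times $\lfloor B\tau_{k-1}\rfloor$ and $\lfloor B\tau_k\rfloor$ satisfies \eqref{eq:typ} for $\mu_k$ and $I_k$. Also $n_j(x,B)\le(t_j+\eps)B$ by \eqref{eq:dist}.

So $Q(x,B)$ is determined by the $p_{I_k}$-images of these parts and by at most $d(\eps B+1)$ further letters. This leaves at most $\exp(B\Delta(N)+O(\eps B)+O_\eps(1))$ cubes. Take $\eps$ small.
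\end{proof}

\subsection{Realization of profiles}

\begin{lem}\label{lem:real}
For every $M\in\P_\sigma$ there is a probability measure $\nu$ on $\Sigma$ such that $\nu$-almost every $x$ satisfies $M^x\sim M$ and
$$-\log\nu(Q(x,B))\ge H(M,B)-o(B).$$
Consequently, the set $\{x:M^x\sim M\}$ is nonempty, has Hausdorff dimension at least $\underline\Delta(M)$, and has packing dimension at least $\overline\Delta(M)$.
\end{lem}

\begin{proof}
Choose $r$ such that any two admissible words can be joined by a word of length $r$. Put $b_1=0$, $b_{k+1}=b_k+k+r$ and $\mu_k=M_{b_k,b_{k+1}}/(k+r)$. Let $W_1,W_2,\dots$ be independent random words, where $W_k$ has length $k$ and equals $w$ with probability $\mu_k([w])$. Join them by words of length $r$, chosen by a fixed rule, and let $\nu$ be the law of the resulting sequence $x$.

Since $b_k\asymp k^2$, Kolmogorov's strong law gives, almost surely,
\begin{equation}\label{eq:slln}
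\sum_{i\le k}(Y_i-\mathbb EY_i)=o(b_k)
\end{equation}
whenever $Y_k$ is a function of $W_k$ with variance $O(k^2)$.

Let $g$ depend on the first $l$ letters. Take for $Y_k$ the sum of $g(\sigma^nx)$ over $b_k\le n\le b_k+k-l$. As $\mu_k$ is invariant, $\mathbb EY_k=M_{b_k,b_{k+1}}(g)+O(1)$. Hence $M^x_{b_k}(g)-M_{b_k}(g)=o(b_k)$. Using countably many $g$ and $b_{k+1}/b_k\to1$, we get $M^x\sim M$ almost surely. By \eqref{eq:dist}, it follows that $n_j(x,B)=t_j(M,B)+o(B)$.

Next let $Y^I_k$ be minus the logarithm of the probability of the observed value of $p_IW_k$. Its mean is the Shannon entropy of a block of length $k$, so $\mathbb EY^I_k\ge kh_I(\mu_k)$. It exceeds $ck+u$ with probability at most $e^{-u}$. Thus \eqref{eq:slln} holds for $Y^I_k$, for every $I$.

Put $I(k)=\{j:n_j(x,B)\ge b_{k+1}\}$. Membership of $Q(x,B)$ determines $p_{I(k)}W_k$ for every $k$. By independence,
$$
-\log\nu(Q(x,B))\ge\sum_kY_k^{I(k)}.
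$$
The nonempty sets $I(k)$ are constant on at most $d$ ranges of $k$, and $b_k=O(B)$ on these ranges. So the sum is at least
$$
\sum_kh_{I(k)}(M_{b_k,b_{k+1}})-o(B)=H(M;\bt')-o(B),
$$
where $t_j'$ is the largest $b_k$ not exceeding $n_j(x,B)$. As $t_j'=t_j(M,B)+o(B)$, the estimate follows. The last assertion follows from Lemma~\ref{lem:geom}.
\end{proof}

Entropy is only upper semicontinuous, so a profile equivalent to $M^x$ may have much less entropy than the members of $\Omega(x)$. The next lemma finds one that loses nothing.

\begin{lem}\label{lem:lift}
Let $x\in\Sigma$ and $N\in\Omega(x)$. There are $M,M'\in\P_\sigma$ with $M\sim M'\sim M^x$ such that
$$\underline\Delta(M)\ge\inf_{\Omega(x)}\Delta\qquad\text{and}\qquad\overline\Delta(M')\ge\Delta(N).$$
\end{lem}

\begin{proof}
Since $\Omega(x)$ is invariant, there are $N^k\in\Omega(x)$ with $\eps_k=D(\theta_{e^k}N^k,\theta_{e^k}M^x)\to0$. Choose positive integers $l_k\to\infty$ with $l_{k+1}-l_k\in\{0,1\}$ and $e^{l_k}\sup_{i\ge k}\eps_i\to0$. By \eqref{eq:lip},
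\begin{equation}\label{eq:close}
\max_{k<i\le k+l_k}D(\theta_{e^k}N^i,\theta_{e^k}M^x)\to0.
\end{equation}
Let $V^k=l_k^{-1}\sum_{k<i\le k+l_k}N^i$, and let $M$ be the gluing of the profiles $P_k=\theta_{e^k}V^k$. By \eqref{eq:close} we have $D(P_k,\theta_{e^k}M^x)\to0$. So Lemma~\ref{lem:glue} applies and gives $M\sim M^x$.

On $[e^k,e^{k+1}]$ the profile $M$ has the increments of $V^k$. The coefficients of the convex combinations $V^k$ and $V^{k+1}$ differ by $O(1/l_k)$ in $\ell^1$. Hence, for each fixed integer $m$, the characteristics of $M$ and $V^k$ have the same increments on $[e^{k+m},e^{k+m+1}]$ up to an error $o(e^k)$. These characteristics therefore differ by $o(e^k)$ on $[0,Ce^{k+1}]$.

Let $B\in[e^k,e^{k+1}]$. By \eqref{eq:close}, $\bt(N^i,B)=\bt(V^k,B)+o(B)$ uniformly in $k<i\le k+l_k$. Lemma~\ref{lem:stab} and the affinity of $H(\,\cdot\,;\bt)$ now give
$$
H(M,B)=H(V^k,B)+o(B)=\frac1{l_k}\sum_{k<i\le k+l_k}H(N^i,B)+o(B).
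$$
Each $H(N^i,B)=B\Delta(\theta_BN^i)$ is at least $B\inf_{\Omega(x)}\Delta$. This proves the claim for $M$.

To construct $M'$, choose $\lambda_m,r_m\to\infty$ such that $r_mD(\theta_{\lambda_m}M^x,N)\to0$ and the intervals $[\lambda_m/r_m,\lambda_mr_m]$ are disjoint. Put $P_k=\theta_{e^k/\lambda_m}N$ if $e^k$ lies in the $m$-th interval, and $P_k=\theta_{e^k}N^k$ otherwise. Again $D(P_k,\theta_{e^k}M^x)\to0$, so the gluing $M'$ is equivalent to $M^x$. The profile $\theta_{\lambda_m}M'$ has the increments of $N$ on $[e/r_m,r_m]$, and Lemma~\ref{lem:stab} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vp}]
Let $\mathcal M(E)$ be the set of $M\in\P_\sigma$ that are equivalent to $M^x$ for some $x\in E$. Since $E$ is saturated, Lemmas~\ref{lem:real} and \ref{lem:lift} give
\begin{equation}\label{eq:chain}
\begin{split}
\dH E&\ge\sup_{\mathcal M(E)}\underline\Delta\ge\sup_{x\in E}\inf_{\Omega(x)}\Delta,\\
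\dP E&\ge\sup_{\mathcal M(E)}\overline\Delta\ge\sup_{x\in E}\sup_{\Omega(x)}\Delta.
\end{split}
\end{equation}
For the reverse inequalities, fix $t$. Cover $\{N\in\P_\sigma:\Delta(N)<t\}$ by countably many open sets $U_1,U_2,\dots$ given by Lemma~\ref{lem:count}.

If $\inf_{\Omega(x)}\Delta<t$, then for some $i$ we have $\theta_BM^x\in U_i$ for infinitely many integers $B$. For fixed $i$ and $\eps>0$, the set of such $x$ has zero $(t+\eps)$-dimensional Hausdorff measure, because $\sum_Be^{tB}e^{-(t+\eps)B}<\infty$. This gives the upper bound for $\dH E$.

If $\sup_{\Omega(x)}\Delta<t$, then by compactness there is $m$ such that $\theta_BM^x\in U_1\cup\dots\cup U_m$ for all $B\ge m$. For fixed $m$, the set of such $x$ has upper box dimension at most $t$. This gives the upper bound for $\dP E$.

Thus equality holds throughout \eqref{eq:chain}. By Lemmas~\ref{lem:w}(a) and \ref{lem:real}, the set $E^s_\phi(\alpha)$ is saturated, and $\mathcal M(E^s_\phi(\alpha))$ consists exactly of the $M\in\P_\sigma$ with $A^s_T(M)(\phi)\to\alpha$. For $\alpha\in L(\phi)$ it contains a stationary profile. This proves \eqref{eq:vp}.
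\end{proof}

\section{Packing spectrum}

We insert an optimal profile on sparse long intervals of time. This idea is used in \cite{R2} and in \cite[Section 4]{BRS}.

\begin{proof}[Proof of \eqref{eq:P} and of Theorem~\ref{thm:weights}(i)]
Fix an invariant probability measure $\mu$ with $\mu(\phi)=\alpha$. Take $N\in\P_\sigma$ and disjoint intervals $[\lambda_k/r_k,\lambda_kr_k]$ with $\lambda_k,r_k\to\infty$. Let $M$ have the increments of $\theta_{1/\lambda_k}N$ on the $k$-th interval, and those of $(t\mu)_t$ elsewhere. By Lemma~\ref{lem:stab}, $\overline\Delta(M)\ge\Delta(N)$.

If $N\in\P_\phi(\alpha)$, then $M\in\P_\phi(\alpha)$. So $\dP E_\phi(\alpha)\ge\Delta(N)$ by \eqref{eq:vp}. Conversely, $\Omega(x)\subseteq\P_\phi(\alpha)$ for every $x\in E_\phi(\alpha)$, so Theorem~\ref{thm:vp} gives the upper bound. The maximum is attained because $\P_\phi(\alpha)$ is compact and $\Delta$ is upper semicontinuous. This proves \eqref{eq:P}. Taking $\phi=0$ shows that $\dP\Lambda=\max_{\P_\sigma}\Delta$.

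If $R_n$ is bounded, then $E^s_\phi(\alpha)=E_\phi(\alpha)$ by Lemma~\ref{lem:w}(a) and (b). Otherwise use the intervals of Lemma~\ref{lem:w}(c), and let $N$ maximize $\Delta$ on $\P_\sigma$. Then $A^s_T(M)\to\mu$, and \eqref{eq:vp} gives $\dP E^s_\phi(\alpha)\ge\dP\Lambda$.
\end{proof}

\section{Hausdorff spectrum}

We first show that a long piece of any profile can be closed up into a cycle.

\begin{lem}\label{lem:closing}
Let $M\in\P_\sigma$. There are $\lambda_n\to\infty$ with $\log\lambda_{n+1}/\log\lambda_n\to\infty$ and the following property. If $N^n$ is the cycle of period $\lambda_{n+1}/\lambda_n$ with the same increments as $M$ on $[\lambda_n,\lambda_{n+1}]$, then $\liminf_n\delta(N^n)\ge\underline\Delta(M)$.
\end{lem}

\begin{proof}
By the Arzel\`a--Ascoli theorem, we may choose $\lambda_n$ growing as required such that $F(\lambda_nt)/\lambda_n$ converges locally uniformly for each characteristic $F$ of $M$. With $\varrho=\lambda_{n+1}/\lambda_n$, this gives
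\begin{equation}\label{eq:rec}
\varrho^{-1}F(\varrho t)=F(t)+o(\lambda_n)\qquad\text{for }0\le t\le C\lambda_n.
\end{equation}
Let $F^n$ be the corresponding characteristic of $N^n$. Then $F^n(\varrho t)=\varrho F^n(t)$, and $F^n=F+O(\lambda_n)$ on $[0,\lambda_{n+1}]$. So for $t\le\lambda_n$,
$$
F^n(t)=\varrho^{-1}F(\varrho t)+O(\lambda_n/\varrho)=F(t)+o(\lambda_n).
$$
The estimate $F^n=F+o(\lambda_n)$ extends to $[0,\lambda_{n+1}]$, since the increments agree on $[\lambda_n,\lambda_{n+1}]$. For $\lambda_{n+1}\le t\le C\lambda_{n+1}$, this estimate and \eqref{eq:rec} give
$$F^n(t)=\varrho F^n(t/\varrho)=F(t)+o(\lambda_{n+1}).$$
Hence $F^n-F=o(B)$ on $[0,CB]$, uniformly for $B\in[\lambda_n,\lambda_{n+1}]$. By Lemma~\ref{lem:stab}, $H(N^n,B)=H(M,B)+o(B)$ for these $B$, which cover a whole period.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Hs} and of Theorem~\ref{thm:weights}(ii)]
Assume that $\liminf R_n<\infty$, which includes the case $s_n=1$. Let $x\in E^s_\phi(\alpha)$. By Lemma~\ref{lem:w}(b) there is $N\in\Omega(x)\cap\P_\phi(\alpha)$. The whole orbit of $N$ lies in $\Omega(x)$, so $\inf_{\Omega(x)}\Delta\le\delta(N)$. Theorem~\ref{thm:vp} now gives
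$$
\dH E^s_\phi(\alpha)\le\sup_{\P_\phi(\alpha)}\delta\le\sup_{\P_\phi(\alpha)}\underline\Delta\le\dH E_\phi(\alpha)\le\dH E^s_\phi(\alpha).
$$
If $M\in\P_\phi(\alpha)$, then the cycles of Lemma~\ref{lem:closing} also lie in $\P_\phi(\alpha)$. So the supremum may be restricted to cycles.
\end{proof}

Now suppose that $R_n\to\infty$. Such weights may oscillate in step with a cycle, so that its weighted average is not its mean. We correct this by changing the phase of the cycle from time to time. For a cycle $N$ of period $\varrho$, integration by parts gives
\begin{equation}\label{eq:mean}
\frac1{\log\varrho}\int_1^\varrho(\theta_\lambda N)_t\,\frac{d\lambda}\lambda=\frac t{\log\varrho}\int_t^{\varrho t}\frac{N_u}{u^2}\,du=t\,\overline N.
\end{equation}

\begin{lem}\label{lem:steer}
Suppose that $R_n\to\infty$, and let $N^0,N^1,\dots$ be cycles with $\overline{N^i}(\phi)\to\alpha$. Then $\dH E^s_\phi(\alpha)\ge\limsup_i\delta(N^i)$.
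\end{lem}

\begin{proof}
We may assume that $\alpha=0$, that $\delta(N^i)$ converges to some $t_0$, and that $N^i$ converges in $\P_\sigma$. Let $O_i$ be the orbit of $N^i$, and put $\eps_i=D(N^{i-1},N^i)+1/i$. Then $\eps_i\to0$.

\emph{Chains.} An $\eps$-chain of length $l$ is a sequence $P_0,\dots,P_l$ with $D(\theta_eP_k,P_{k+1})\le\eps$. Any two points of a periodic orbit of period $\varrho$ are joined within it by an $\eps$-chain of every sufficiently large length $l$. To see this, take $P_{k+1}=\theta_{e^{1+\eta}}P_k$ with a suitable $0\le\eta\le l^{-1}\log\varrho$. We can also pass from $O_{i-1}$ to $O_i$ by the single step from $\theta_{1/e}N^{i-1}$ to $N^i$. Hence there is $l_i$ such that each point of $O_{i-1}\cup O_i$ is joined to each point of $O_i$, within $O_{i-1}\cup O_i$, by an $\eps_i$-chain of length exactly $l_i$.

\emph{Time intervals.} Put $w([a,b])=S(e^b)-S(e^a)$. Since $R_n\to\infty$, we have $S(\lambda t)/S(t)\to1$ for every fixed $\lambda$. We can therefore divide $[0,\infty)$ into consecutive intervals $G_1,G_2,\dots$ of lengths $i_nl_{i_n}$, where $i_1=1$, $i_{n+1}-i_n\in\{0,1\}$, and $i_n\to\infty$ so slowly that
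\begin{equation}\label{eq:slow}
S(e^{\max G_n})/S(e^{\min G_n})\to1.
\end{equation}
Among the $i_n$ consecutive subintervals of $G_n$ of length $l_{i_n}$, choose one, $[a_n,b_n]$, with $w([a_n,b_n])\le w(G_n)/i_n$. Put $w_n=w([b_n,a_{n+1}])$.

\emph{Phases.} For $Q\in O_{i_n}$ let
$$
Y_n(Q)=\int_{e^{b_n}}^{e^{a_{n+1}}}s(t)\,dQ_t(\phi)-w_n\overline{N^{i_n}}(\phi).
$$
By \eqref{eq:mean}, the average of $Y_n$ over the orbit $O_{i_n}$ is zero. So we can choose $Q^n\in O_{i_n}$ inductively such that the vectors $y_n=Y_n(Q^n)$ satisfy $\langle y_1+\dots+y_{n-1},y_n\rangle\le0$. By \eqref{eq:slow},
\begin{equation}\label{eq:greedy}
|y_1+\dots+y_n|^2\le4\|\phi\|_\infty^2\sum_{m\le n}w_m^2=o\big(S(e^{a_{n+1}})^2\big).
\end{equation}

\emph{Gluing.} Put $P_k=\theta_{e^k}N^1$ for $k\le a_1$, and $P_k=\theta_{e^k}Q^n$ for $b_n\le k\le a_{n+1}$. Fill each gap $a_n\le k\le b_n$ with an $\eps_{i_n}$-chain as above. Let $M$ be the gluing of the $P_k$. It has the increments of $Q^n$ on $[e^{b_n},e^{a_{n+1}}]$.

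The intervals $[a_n,b_n]$ carry a proportion of the total weight that tends to zero, and $\overline{N^{i_n}}(\phi)\to0$. So \eqref{eq:greedy} gives $A^s_T(M)(\phi)\to0$ along $T=e^{a_n}$. By \eqref{eq:slow}, the same holds along all $T$.

By Lemma~\ref{lem:real} there is $x$ with $M^x\sim M$, and then $x\in E^s_\phi(0)$. By Lemma~\ref{lem:glue}, every $N\in\Omega(x)$ is a limit of points of orbits $O_i$ with $i\to\infty$. Upper semicontinuity gives $\Delta(N)\ge t_0$, and Theorem~\ref{thm:vp} finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:log} and of Theorem~\ref{thm:weights}(iii)]
Denote the right-hand side of \eqref{eq:log} by $F(\alpha)$. By Lemma~\ref{lem:steer}, $\dH E^s_\phi(\alpha)\ge F(\alpha)$ whenever $R_n\to\infty$. This includes the logarithmic weights.

Conversely, let $s_n=1/(n+1)$ and let $M\in\P_\sigma$ satisfy $A^s_T(M)(\phi)\to\alpha$. Since $s(t)-1/t$ is integrable on $[1,\infty)$,
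$$\int_1^T\frac{dM_t(\phi)}t=(\alpha+o(1))\log T.$$
As $\log\lambda_n=o(\log\lambda_{n+1})$, the cycles of Lemma~\ref{lem:closing} satisfy $\overline{N^n}(\phi)\to\alpha$. Hence $\underline\Delta(M)\le F(\alpha)$, and \eqref{eq:vp} gives $\dH E^{\log}_\phi(\alpha)\le F(\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:full}]
By \eqref{eq:Hs} for the zero potential, there are cycles with $\delta(N^i)\to\dH\Lambda$. After passing to a subsequence, $\overline{N^i}$ converges to an invariant probability measure $\mu$. Apply Lemma~\ref{lem:steer} to the $\ell^2$-valued potential $\phi=(2^{-i}g_i)_{i\ge1}$ and to $\alpha=\mu(\phi)$. The set $E^s_\phi(\alpha)$ is then the set in the statement.
\end{proof}

\section{Logarithmic spectrum of Lalley--Gatzouras sponges}

On a Lalley--Gatzouras sponge, $t_1(M,B)>\dots>t_d(M,B)$ for all $M$ and $B$. With $t_{d+1}=0$, formula \eqref{eq:H} becomes
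\begin{equation}\label{eq:LG}
H(M,B)=\sum_{i=1}^dh_{[i]}(M_{t_{i+1},t_i})=\sum_{i=1}^d\big(h_{[i]}(M_{t_i})-h_{[i-1]}(M_{t_i})\big).
\end{equation}
To prove Theorem~\ref{thm:rigid}(ii), we alternate between a measure of positive entropy and one of zero entropy. The timing is chosen so that two coordinates take turns in producing entropy.

Given $0<\xi_0<\eta_0$ and $0<\xi_1<\eta_1$, put
\begin{equation}\label{eq:par}
\varrho=\frac{\eta_0\eta_1}{\xi_0\xi_1},\quad\omega=\frac{\eta_0}{\xi_1},\quad\beta=\frac{\varrho+\omega}{1+\omega},\quad\gamma=\frac{\log\beta}{\log\varrho},\quad z=\frac{1-\gamma}\gamma.
\end{equation}
Note that $1<\beta<\varrho$.

\begin{lem}\label{lem:cycle}
Let $j<k$, and let $\nu_0,\nu_1$ be invariant probability measures with $\nu_i(\psi_j)=\xi_i$ and $\nu_i(\psi_k)=\eta_i$. Suppose that $\nu_1$ has zero entropy. Suppose also that $h_{[i]}(\nu_0)-h_{[i-1]}(\nu_0)$ equals $\kappa$ for $i=j$, equals $\kappa'$ for $i=k$, and vanishes otherwise. Let $N$ be the cycle of period $\varrho$ with $dN_t=\nu_0\,dt$ on $[1,\beta]$ and $dN_t=\nu_1\,dt$ on $[\beta,\varrho]$. Then
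$$
\overline N=\gamma\nu_0+(1-\gamma)\nu_1,\qquad\delta(N)\ge\min\{\kappa/\xi_0,\ \kappa'/\eta_0\}.
$$
\end{lem}

\begin{proof}
The formula for the mean is immediate. We have $\beta-1=(\varrho-1)/(1+\omega)$ and $\varrho-\beta=\omega(\beta-1)$. So $N_\varrho=\varrho N_1$ gives $N_1=(\nu_0+\omega\nu_1)/(1+\omega)$. Using $\omega\xi_1=\eta_0$ and $\omega\eta_1=\varrho\xi_0$, we find
$$
N_\beta(\psi_j)=\frac{\eta_0+\varrho\xi_0}{1+\omega}=N_1(\psi_k),\qquad
N_\varrho(\psi_j)=\frac{\varrho(\xi_0+\eta_0)}{1+\omega}=N_\beta(\psi_k).
$$
Therefore, apart from countably many $B$, exactly one of $t_j(N,B)$ and $t_k(N,B)$ lies in an interval where $N$ follows $\nu_0$. By \eqref{eq:LG}, the derivative of $H(N,B)$ in $B$ equals $\kappa/\xi_0$ or $\kappa'/\eta_0$. Integrate from $B=0$.
\end{proof}

\begin{lem}\label{lem:ineq}
If $\xi_0\eta_0<\xi_1\eta_1$, then
$$
\vartheta:=\frac{\xi_0}{\xi_0+z\xi_1}+\frac{\eta_0}{\eta_0+z\eta_1}<1.
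$$
\end{lem}

\begin{proof}
Put $v=(\xi_0\eta_0/(\xi_1\eta_1))^{1/2}<1$ and $r=\varrho^{1/2}>1$. Then $\omega=vr$ and $\beta=r(r+v)/(1+vr)$. The claim is equivalent to $z>v$, hence to $\gamma<1/(1+v)$, hence to
$$
\log\frac{r+v}{1+vr}<\frac{1-v}{1+v}\log r.
$$
Both sides vanish at $r=1$. Their derivatives in $r$ are
$$\frac{1-v^2}{(r+v)(1+vr)}\qquad\text{and}\qquad\frac{1-v^2}{(1+v)^2r}.$$
The first is smaller for $r>1$, since $(r+v)(1+vr)-(1+v)^2r=v(r-1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
(i) The times $\bt(M,1)$ do not depend on $M$, so $\Delta$ is affine as well as upper semicontinuous. By \eqref{eq:mean} and Jensen's inequality, $\delta(N)\le\Delta((t\overline N)_t)$ for every cycle $N$. Now \eqref{eq:log}, compactness and \eqref{eq:Hs} give
$$
\dH E^{\log}_\phi(\alpha)\le\max\{\Delta((t\mu)_t):\mu(\phi)=\alpha\}\le\dH E_\phi(\alpha).
$$
The reverse inequality follows from Lemma~\ref{lem:w}(a).

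(ii) Choose $j<k$ such that the pair $(\psi_j,\psi_k)$ is not the same for all letters. A product of two positive affine functions on a segment is constant only if both are constant. So there are words $v_0,v_1$ such that the product of the averages of $\psi_j$ and $\psi_k$ is smaller along $v_0$ than along $v_1$. Let $X_1$ be the orbit of the periodic point $v_1^\infty$, let $\nu_1$ be its invariant probability measure, and put $\xi_1=\nu_1(\psi_j)$ and $\eta_1=\nu_1(\psi_k)$.

\emph{The second subshift.} Take letters $a,a'$ as in the definition of non-degeneracy for $j$, and letters $b,b'$ for $k$. For positive integers $n,q,q'$, let $\W$ be the set of words
$$
v_0^n\,u_1\cdots u_q\,u_1'\cdots u'_{q'},\qquad u_i\in\{aa',a'a\},\quad u_i'\in\{bb',b'b\}.
$$
Denote their common length by $\ell$, and let $X_0=\bigcup_{0\le i<\ell}\sigma^i(\W^\N)$.

The words of $\W$ are rearrangements of one another. So all invariant probability measures on $X_0$ give $\psi_j$ and $\psi_k$ the same integrals, say $\xi_0$ and $\eta_0$. Let $\nu_0$ be the invariant measure obtained from independent uniform choices in $\W$. It maximizes every $h_{[i]}$ on $X_0$, with $h_{[i]}(\nu_0)=\ell^{-1}\log\#p_{[i]}\W$. It satisfies the hypothesis of Lemma~\ref{lem:cycle} with $\kappa=q\ell^{-1}\log2$ and $\kappa'=q'\ell^{-1}\log2$.

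Put $u=\kappa/\xi_0$ and $u'=\kappa'/\eta_0$, and use the notation of \eqref{eq:par} and Lemma~\ref{lem:ineq}. As $n\to\infty$ with $q,q'$ fixed, $\xi_0$ and $\eta_0$ tend to the averages along $v_0$. By Lemma~\ref{lem:ineq}, $\vartheta$ then tends to a limit less than $1$, which does not depend on $q,q'$. Also $u/u'=q\eta_0/(q'\xi_0)$. So we can choose first $q,q'$ and then $n$ such that $\xi_0\eta_0<\xi_1\eta_1$ and
\begin{equation}\label{eq:gap}
\vartheta\max\{u,u'\}<\min\{u,u'\}.
\end{equation}
In particular, $X_0$ and $X_1$ are disjoint.

\emph{The potential.} Let $g\ge0$ be locally constant, equal to $1$ on $X_0$ and to $0$ on $X_1$. For $K\in\N$ put
$$\phi_K=g+K\operatorname{dist}(\,\cdot\,,X_0\cup X_1).$$
The cycle of Lemma~\ref{lem:cycle} satisfies $\overline N(\phi_K)=\gamma$. So $\gamma\in L(\phi_K)$, and \eqref{eq:log} gives $\dH E^{\log}_{\phi_K}(\gamma)\ge\min\{u,u'\}$ for every $K$.

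Suppose that $\dP E_{\phi_K}(\gamma)\ge\min\{u,u'\}$ for every $K$. By \eqref{eq:P} there are $M^K\in\P_{\phi_K}(\gamma)$ with $\Delta(M^K)\ge\min\{u,u'\}$. A limit point $M$ of this sequence also has $\Delta(M)\ge\min\{u,u'\}$. Each $M_t$ is supported on $X_0\cup X_1$, and $m(t)=M_t(X_0)$ is at most $\gamma t$. For $\bt=\bt(M,1)$ we get
$$
1=\xi_0m(t_j)+\xi_1(t_j-m(t_j))\ge(\xi_0+z\xi_1)\,m(t_j),
$$
and similarly $1\ge(\eta_0+z\eta_1)\,m(t_k)$. The first expression in \eqref{eq:LG} and the maximality of $\nu_0$ now give
$$
\Delta(M)\le\sum_{i=1}^dh_{[i]}(\nu_0)\big(m(t_i)-m(t_{i+1})\big)=\kappa\,m(t_j)+\kappa'm(t_k)\le\vartheta\max\{u,u'\}.
$$
This contradicts \eqref{eq:gap}. So some $\phi_K$ has the required property with $\alpha=\gamma$.
\end{proof}

\begin{ex}\label{ex:LG}
Let $n=10^8$ and cut the unit square into $n$ columns of equal width. Divide each of the first $n-1$ columns into $n^2$ rectangles of height $n^{-2}$. In the last column keep a single rectangle, of height $n^{-8}$. Let $\phi(x)=0$ if $x_0$ is this rectangle, and $\phi(x)=1$ otherwise.

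Let $\nu_0$ be the uniform Bernoulli measure on the first $n-1$ columns, and let $\nu_1$ be the point mass at the fixed point of the remaining rectangle. Then $\varrho=16$, $\beta=6$ and $\gamma=\log6/\log16$. By Lemma~\ref{lem:cycle} and \eqref{eq:log},
$$\dH E^{\log}_\phi(\gamma)\ge\frac{\log(n-1)}{\log n}>0.999.$$
On the other hand, every $M\in\P_\phi(\gamma)$ satisfies
$$h_{[1]}(M_t)\le t(\log2+\gamma\log n),\qquad h_{[2]}(M_t)-h_{[1]}(M_t)\le2t\gamma\log n.$$
So \eqref{eq:P} and \eqref{eq:LG} give
$$
\dP E_\phi(\gamma)\le\gamma+\frac{2\gamma}{8-6\gamma}+\frac{\log2}{\log n}<0.998.
$$
\end{ex}

\begin{ex}\label{ex:BM}
Give the last rectangle in Example~\ref{ex:LG} height $n^{-2}$ instead. This produces a Bedford--McMullen carpet, with $\varrho=4$ and $\beta=2$. Take the weights $s_0=1$ and $s_m=4^{-k}$ for $4^k\le m<4^{k+1}$, which are comparable to $1/(m+1)$.

The cycle of Lemma~\ref{lem:cycle} has $A^s_T(N)(\phi)\to1/3$, so $\dH E^s_\phi(1/3)>0.999$ by \eqref{eq:vp}. By Theorem~\ref{thm:rigid}(i) and the entropy bounds above with $1/3$ in place of $\gamma$,
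$$\dH E^{\log}_\phi(1/3)=\dH E_\phi(1/3)\le\frac23+\frac{\log2}{\log n}<0.71.$$
\end{ex}

\end{document}
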